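\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}
\DeclareMathOperator{\spn}{span}
\newcommand{\sm}{\setminus}

\title{\textsc{Reference Dependence and Random Attention with Heterogeneous Preferences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kovach and Suleymanov characterize choice when an observed reference point directs attention, and they show that the underlying preference is unique. Their theorem requires everyone to share one preference. We remove this requirement and characterize the resulting model with two axioms. Under unrestricted attention, the data reveal which comparisons are unanimous and only bound the remaining population shares. Under the three standard attention rules, variation in the reference generically reveals how the population would choose with full attention. Three alternatives are necessary and sufficient for independent attention, and four for Luce and constant attention. For independent attention we also treat every distribution of preferences, giving a sharp bound on the number of solutions and a description of the exceptions to uniqueness.
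\end{abstract}

\section{Introduction}

When a firm assigns its employees a default health plan, many of them keep it. Some never look at the other plans, while others look and decide that the default suits them best. The two groups make the same choice, but a policy that draws attention to the other plans can help only the first. An analyst who wants to evaluate such a policy must separate inattention from taste.

Kovach and Suleymanov (2023), henceforth KS, do so in their Reference-Dependent Random Attention Model (RD-RAM). A decision maker draws a consideration set that contains the reference and picks its best element. Their main theorem characterizes the model and shows that the preference is unique. Applied to a population, however, the theorem requires a common preference. The model is rejected as soon as some people leave plan $x$ for plan $y$ and others leave $y$ for $x$. KS raise preference heterogeneity directly after their theorem and leave it open.

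We allow an arbitrary distribution of preferences, which is the same across references. Theorem~\ref{thm:general} characterizes the model when attention may depend on the menu, the reference, and the preference. It also gives the exact set of preference distributions consistent with the data. The theorem of KS is the case in which this set is a single point.

Point identification in a heterogeneous population therefore needs structure on attention. We consider the three rules that KS study: Independent Random Attention (IRA; Manzini and Mariotti, 2014), Luce Random Attention (LRA; Brady and Rehbeck, 2016), and Constant Random Attention (CRA; Aguiar, 2017). Aguiar, Boccardi, Kashaev, and Kim (2023) identify these models with heterogeneous preferences, assuming that attention is independent of preferences and that the default is chosen only when nothing else is considered. We keep their first assumption and drop the second. Any reference may be anyone's favorite, and attention under one reference need not be related to attention under another.

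Even so, the choices that the population would make with full attention are generically identified. Under IRA this holds if and only if there are at least three alternatives (Theorem~\ref{thm:ira}). Under LRA and CRA it holds if and only if there are at least four (Theorems~\ref{thm:lra} and~\ref{thm:cra}).

For IRA our analysis needs neither genericity nor a support condition. Apart from one configuration that is visible in the data, the number of solutions is at most the number of alternatives that someone ranks last, and this bound is sharp. When at least four alternatives are ranked last by someone, all failures of uniqueness belong to one explicit family.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:char} states the results. Section~\ref{sec:disc} discusses logit preferences, the maintained assumptions, and related work. Proofs are in Appendix~\ref{sec:proofs}.

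\section{Model}\label{sec:model}

\subsection{Random Attention in a Heterogeneous Population}

Let $X$ be a set of $n\ge2$ alternatives. A choice problem is a pair $(S,r)$ with $r\in S\subseteq X$, where $S$ is the menu and $r$ is the reference. For each problem we observe a probability distribution $p_r(\cdot,S)$ on $S$. We write $p$ for the whole data set and $p_r(A,S)=\sum_{x\in A}p_r(x,S)$.

Let $\mathcal R$ be the set of strict linear orders on $X$. An \emph{attention rule} assigns to each problem a distribution $\mu_r(\cdot,S)$ on $\{D:r\in D\subseteq S\}$. As in KS, these distributions have full support unless we say otherwise.

\begin{definition}
The data $p$ are a \textbf{heterogeneous RD-RAM} if there are a distribution $\nu\in\Delta(\mathcal R)$ and attention rules $(\mu^\succ)_{\succ\in\mathcal R}$ such that
\[
p_r(x,S)=\sum_{\succ\in\mathcal R}\nu(\succ)\sum_{D:\ r\in D\subseteq S,\ x=\max(\succ,D)}\mu_r^\succ(D,S)
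\]
for every $(S,r)$ and $x\in S$. Attention is \emph{common} if $\mu^\succ$ does not depend on $\succ$.
\end{definition}

The distribution $\nu$ may have any support. A point mass gives the model of KS.

\begin{definition}
A representation with common attention $\mu$ is
\begin{enumerate}
\item an \emph{IRA representation} if $\mu_r(D,S)=\prod_{x\in D\sm r}\gamma_r(x)\prod_{y\in S\sm D}(1-\gamma_r(y))$, where $\gamma_r(x)\in(0,1)$ for $x\ne r$;
\item an \emph{LRA representation} if $\mu_r(D,S)=\pi_r(D)/\sum_{r\in D'\subseteq S}\pi_r(D')$, where $\pi_r(D)>0$ for $D\ni r$, normalized by $\pi_r(\{r\})=1$;
\item a \emph{CRA representation} if $\mu_r(D,S)=\sum_{D':D'\cap S=D}\rho_r(D')$, where $\rho_r$ is a full-support distribution on the subsets of $X$ that contain $r$.
\end{enumerate}
\end{definition}

\subsection{Relationship Between Models}

Let $q(x,S)$ be the $\nu$-probability that $x$ is best in $S$. We call $q$ the \emph{full-attention rule}. With common attention, $p_r(x,S)=\sum_D\mu_r(D,S)q(x,D)$, so $q$ is the most that can be learned about $\nu$. We say that $q$ is \emph{identified} under a model if all representations of the data in that model have the same $q$.

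It is often easier to work from the bottom of the ranking. Let $w(x,S)$ be the probability that $x$ is last in $S$. By inclusion--exclusion, $w$ and $q$ determine each other. For distinct $r,x\in S$, the probability that $r$ is last and $x$ is second to last in $S$ is
\[
f(r,x,S)=w(x,S\sm r)-w(x,S).
\]
From the data, define
\[
m_r(x,S)=\sum_{\{r,x\}\subseteq T\subseteq S}(-1)^{|T|}p_r(x,T),\qquad m_r(S)=\sum_{x\in S\sm r}m_r(x,S).
\]
Under CRA, let $g_r(S)=\sum_{D\supseteq S}\rho_r(D)$ be the probability that all of $S$ is noticed. IRA is a special case of both LRA and CRA, and it has $g_r(S)=\prod_{x\in S\sm r}\gamma_r(x)$.

\begin{proposition}\label{prop:factor}
The pair $(\nu,\rho)$ is a CRA representation of $p$ if and only if $m_r(x,S)=g_r(S)f(r,x,S)$ for all $S$ and all distinct $r,x\in S$.
\end{proposition}

This has two consequences for CRA, and hence for IRA. First, the set of alternatives that someone ranks last,
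\[
Z=\{r:w(r,X)>0\}=\{r:m_r(X)>0\},
\]
is revealed. Second, attention cancels from the ratio $k_r(x,S)=m_r(x,S)/m_r(S)$, which we set to zero when $m_r(S)=0$. Every representation satisfies
\begin{equation}\label{eq:rec}
w(x,S\sm r)=w(x,S)+w(r,S)\,k_r(x,S)\qquad(r,x\in S,\ r\ne x).
\end{equation}
Thus the data and the single vector $w(\cdot,X)$ determine $q$.

\section{Characterization}\label{sec:char}

Suppose that no employee assigned to plan $x$ ever moves to plan $y$. Since employees of every type sometimes compare just these two plans, they must all prefer $x$. For distinct $x$ and $y$, write $xPy$ if $p_x(y,S)=0$ for some $S\supseteq\{x,y\}$. Our first axiom asks that $P$ behave as a unanimity relation should.

\begin{axiom}[Consistent Unanimity]\label{ax:cu}
The relation $P$ is asymmetric and transitive, and $xPy$ implies $p_x(y,T)=0$ for every $T\supseteq\{x,y\}$.
\end{axiom}

Let $\mathcal R_P$ be the set of linear orders that extend $P$. A \emph{switch} is a triple $(A,S,r)$ with $A\subseteq S\sm r$ and $p_r(A,S)>0$. An order $\succ$ \emph{justifies} the switch if $a\succ r$ for some $a\in A$.

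\begin{axiom}[Stochastic No-Cycle Condition]\label{ax:sncc}
For every nonempty finite list of switches $(A_i,S_i,r_i)$, with repetitions allowed, some order in $\mathcal R_P$ justifies more than $\sum_ip_{r_i}(A_i,S_i)$ of them.
\end{axiom}

This axiom permits cycles but limits their frequency. No order justifies every step of a cycle through $j$ alternatives, so the $j$ switching probabilities must add up to less than $j-1$.

\begin{theorem}\label{thm:general}
The data are a heterogeneous RD-RAM if and only if they satisfy Consistent Unanimity and the Stochastic No-Cycle Condition. In that case:
\begin{enumerate}
\item[(i)] In every representation, $\nu(x\succ y)=1$ if and only if $xPy$.
\item[(ii)] A distribution $\nu$ belongs to some representation if and only if $\nu\in\Delta(\mathcal R_P)$ and
\begin{equation}\label{eq:core}
p_r(A,S)<1-q(r,A\cup r)\quad\text{for every switch }(A,S,r).
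\end{equation}
\item[(iii)] These distributions form a relatively open subset of $\Delta(\mathcal R_P)$. So do those that belong to a representation with common attention. In particular, the share of a set of orders is identified if and only if the set contains all or none of $\mathcal R_P$.
\end{enumerate}
\end{theorem}

To recover Theorem~1 of KS, note that their No-Cycle Condition and Status Quo Asymmetry together say that Axiom~\ref{ax:cu} holds and $P$ is complete. Then $\mathcal R_P=\{P\}$, and $P$ justifies every switch. Axiom~\ref{ax:sncc} reduces to $p_r(r,S)>0$, which is their Nontrivial Reference Effect. Part (iii) shows that this is the only case in which $\nu$ is unique.

If attention need not have full support, the model is characterized by Axiom~\ref{ax:sncc} alone, with $\mathcal R$ in place of $\mathcal R_P$ and ``at least'' in place of ``more than.''

\subsection{Independent Random Attention}

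By Theorem~\ref{thm:general}(iii), common attention alone does not separate inattention from taste. IRA almost always does. We first show how it can fail.

\begin{example}[Taking turns]\label{ex:circle}
Place alternatives $1,\dots,t$ on a circle. A pointer starts at $j$ and keeps moving around the circle. Whenever it visits an unranked alternative, that alternative receives the lowest free rank with probability $1/2$. Let $\nu_j$ be the resulting distribution of orders. If the pointer meets $i$ members of $S$ before it first meets $x\in S$, then
\[
w_j(x,S)=\frac{2^{-(i+1)}}{1-2^{-|S|}}.
\]
Moving the starting point multiplies this probability by one factor for each $y\in S\sm x$. The factor is $1/2$, $1$, or $2$, and it depends only on $x$ and $y$. It can therefore be offset by a change in $\gamma_x(y)$.
\end{example}

The next definition describes two groups of alternatives that take turns in this way. Its two distributions differ in which group goes first.

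\begin{definition}\label{def:alt}
Distributions $\nu$ and $\nu'$ form an \textbf{alternating pair} if there are disjoint nonempty sets $L,H\subseteq X$ and numbers $\alpha_x\in(0,1)$, $x\in L\cup H$, with the following properties. Both distributions rank $L\cup H$ below all other alternatives with probability one. The functions $w$ and $w'$ agree on subsets of $L$, of $H$, and of $X\sm(L\cup H)$. Finally, if $S\subseteq L\cup H$ meets both sets, and $\ell=\prod_{x\in S\cap L}\alpha_x$ and $\eta=\prod_{y\in S\cap H}\alpha_y$, then
\begin{equation}\label{eq:alt}
\begin{aligned}
w(x,S)&=w(x,S\cap L)\frac{1-\ell}{1-\ell\eta},&\quad w'(x,S)&=\eta\, w(x,S)&&(x\in S\cap L),\\
w'(y,S)&=w(y,S\cap H)\frac{1-\eta}{1-\ell\eta},&\quad w(y,S)&=\ell\, w'(y,S)&&(y\in S\cap H).
\end{aligned}
\end{equation}
\end{definition}

Call $Z$ a \emph{bottom tier} if $yPx$ whenever $x\in Z$ and $y\notin Z$. This includes the case $Z=X$, and it can be checked in the data.

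\begin{theorem}\label{thm:ira}
Suppose that $p$ has an IRA representation, and let $\mathcal Q$ be the set of full-attention rules of its IRA representations.
\begin{enumerate}
\item[(i)] If $Z$ is not a bottom tier, then $|\mathcal Q|=1$.
\item[(ii)] If $Z$ is a bottom tier with two elements, then $\mathcal Q$ is a continuum. In every other case, $|\mathcal Q|\le|Z|$. This bound is attained for all values $3\le|Z|\le n$.
\item[(iii)] If $|Z|\ne3$, then the distributions in any two representations with $q\ne q'$ form an alternating pair. Conversely, the members of any alternating pair generate the same data for suitable $\gamma$ and $\gamma'$.
\item[(iv)] If $n\ge3$, then $q$ and $\gamma$ are identified for Lebesgue-almost every $\nu$ and every $\gamma$.
\end{enumerate}
\end{theorem}

Given $q$, we recover $\gamma_r(x)=p_r(x,\{r,x\})/q(x,\{r,x\})$ whenever anyone prefers $x$ to $r$. A common preference has $|Z|=1$, so part (ii) contains the uniqueness result for IRA in KS (their Corollary~2).

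The proof compares two representations and groups the members of $Z$ by the ratio $w'(x,X)/w(x,X)$. One group means that $q=q'$, and two groups produce an alternating pair. The main step shows that three or more groups are impossible when $|Z|\ge4$. They are possible when $|Z|=3$, so the restriction in part (iii) is needed.

\begin{example}[Three alternatives]
Let $X=\{1,2,3\}$. Draw the last alternative with probabilities $(2,3,6)/11$ under $\nu$ and $(6,3,2)/11$ under $\nu'$, and order the other two by a fair coin. The ratios $c_{xy}=w'(x,\{x,y\})/w(x,\{x,y\})$ are
\[
(c_{12},c_{13})=(\tfrac75,\tfrac{15}7),\qquad(c_{21},c_{23})=(\tfrac23,\tfrac32),\qquad(c_{31},c_{32})=(\tfrac7{15},\tfrac57).
\]
The three products are $3$, $1$, and $1/3$, which equal $w'(x,X)/w(x,X)$. By Proposition~\ref{prop:factor}, $\gamma_x(y)=1/3$ and $\gamma'_x(y)=1/(3c_{xy})$ give the same data. The pair is not alternating, because $w'(x,X)/w(x,X)$ takes three values.
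\end{example}

\subsection{Luce Random Attention}

LRA has a separate unknown weight for every reference and every consideration set. Once the parameters for the proper subsets of $S$ are fixed, each $r\in S$ confines $q(\cdot,S)$ to a line through $p_r(\cdot,S)$. Because preferences do not depend on the reference, these lines must meet, and this restricts the parameters for the smaller menus. With four alternatives the restrictions suffice.

\begin{theorem}\label{thm:lra}
Let $p$ be generated by LRA parameters $(\nu,\pi)$. If $n\ge4$, then for almost every $(\nu,\pi)$, every LRA representation $(\nu',\pi')$ of $p$ has $q'=q$ and $\pi'=\pi$. If $n\le3$, then for almost every $(\nu,\pi)$, $q$ is not identified.
\end{theorem}

The uniqueness is global: the competing representation need not be generic or close to the true one.

\subsection{Constant Random Attention}

For CRA, identification can be verified from the data, and $q$ has a closed form. For distinct $r,s,x$, let
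\[
u_{rs}(x)=k_r(x,X)+k_r(s,X)\,k_s(x,X\sm r)-k_r(x,X\sm s).
\]
Equation \eqref{eq:rec} computes $w(x,X\sm\{r,s\})$ in two ways, according to whether $r$ or $s$ is removed first. Equating them gives
\begin{equation}\label{eq:balance}
w(r,X)\,u_{rs}(x)=w(s,X)\,u_{sr}(x).
\end{equation}
Say that $r,s\in Z$ are \emph{linked} if $u_{rs}(x)\ne0$ for some $x$. A link reveals the ratio $w(r,X)/w(s,X)$.

\begin{theorem}\label{thm:cra}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $m_r(S)>0$ whenever $r\in S$ and $|S|\ge2$, and put $m_r(\{r\})=1$. Then $p$ has a CRA representation if and only if \eqref{eq:rec} has a positive solution with $w(x,\{x\})=1$ for all $x$ such that, for all $(S,r)$,
\[
\sum_{T\supseteq S}(-1)^{|T\sm S|}w(r,T)\ge0\qquad\text{and}\qquad\sum_{T\supseteq S}(-1)^{|T\sm S|}\frac{m_r(T)}{w(r,T)}>0.
\]
\item[(ii)] If $p$ has a CRA representation and the links connect $Z$, then $q$ is identified. If also $Z=X$, then $\rho$ is identified. For $n\ge4$, both conditions hold for almost every $\nu$ and every $\rho$.
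\item[(iii)] If $p$ has a CRA representation and $n\le3$, then $q$ is identified if and only if $|Z|=1$.
\end{enumerate}
\end{theorem}

When the links connect $X$, equations \eqref{eq:balance} and \eqref{eq:rec} leave at most one candidate for $w$. Part (i) is then a finite list of explicit conditions on the data.

\section{Discussion}\label{sec:disc}

\subsection{Logit Preferences}

A generic result need not cover a given parametric family, so we examine the most widely used one. Under \emph{logit preferences} with weights $v_x>0$, each alternative draws an independent exponential variable with rate $v_x$, and smaller draws are better. Then $q(x,S)=v_x/\sum_{y\in S}v_y$.

\begin{proposition}\label{prop:logit}
Let $n\ge4$, and let $p$ be generated by logit preferences and CRA. Then $q$ is identified under CRA if and only if no $n-1$ of the weights are equal.
\end{proposition}

Here the analyst does not know that preferences are logit. The competing distributions are unrestricted.

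\subsection{Maintained Assumptions}

We hold $\nu$ fixed across references, as is appropriate when defaults are assigned at random and act only through attention. Some such restriction is necessary. If $\nu$ could vary freely with $r$, then an order that puts $r$ last would explain any strictly positive $p_r$.

Theorems~\ref{thm:ira}--\ref{thm:cra} also assume common attention, and each compares representations within one attention model. For LRA we prove only generic identification. We neither describe its exceptional set nor axiomatize it.

\subsection{Related Literature}

\noindent\textbf{Choice With Status Quo:} The framework and the reference-dependent versions of the three attention rules are due to KS, who also use M\"obius inversion to recover attention. Goldin and Reck (2020) study heterogeneous preferences over two alternatives under different frames. They recover population preferences through the relationship between preferences and sensitivity to the frame. Cheung and Masatlioglu (2025) let the frame act on random utility itself. Bansal (2024) and Wang (2026) treat the reference or default as unobserved.

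\medskip\noindent\textbf{Limited Attention With Heterogeneous Preferences:} The closest identification results are those of Aguiar et al.\ (2023). Their dominated default corresponds to $|Z|=1$, where the frequency of default choices reveals attention directly. They need only one default, whereas we use variation in the reference. Kashaev and Aguiar (2022) obtain partial identification from monotone attention and a stable distribution of preferences. Other sources of identification include two attention frames (Gibbard, 2021), lists (Cattaneo et al., 2021), and price variation (Abaluck and Adams-Prassl, 2021).

\medskip\noindent\textbf{Methods:} Axiom~\ref{ax:sncc} is in the tradition of McFadden and Richter (1990). Inequalities such as \eqref{eq:core} are familiar from the random-set approach to unobserved choice sets (Barseghyan et al., 2021). The invariant cycle products in the proof of Theorem~\ref{thm:ira} were suggested by the Markov chain choice model (Blanchet, Gallego, and Goyal, 2016) and by the study of matrices with equal principal minors (Loewy, 1986). The comparison of tangent spaces in the proof of Theorem~\ref{thm:lra} is borrowed from work on tensor identifiability (Chiantini and Ottaviani, 2012).

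\appendix
\section{Proofs of Main Results}\label{sec:proofs}

We use the theorem of Falmagne (1978): a family of distributions $q(\cdot,S)$ on the nonempty sets $S\subseteq X$ is generated by a distribution over linear orders if and only if $\sum_{T\supseteq S}(-1)^{|T\sm S|}q(x,T)\ge0$ for all $x\in S$. Reversing the orders gives the same statement for $w$.

\subsection{Proof of Proposition \ref{prop:factor}}

Draw $\succ$ from $\nu$ and, independently, $D$ from $\rho_r$. Fix $x\ne r$. Let $J$ indicate the event that $x\in D$ and $x\succ r$, and let $I_y$ indicate the event that $y\in D$ and $y\succ x$. The indicator that $x$ is chosen in $(T,r)$ is $J\prod_{y\in T\sm\{r,x\}}(1-I_y)$. Its alternating sum over $\{r,x\}\subseteq T\subseteq S$ is $J\prod_{y\in S\sm\{r,x\}}I_y$, whose expectation is $g_r(S)f(r,x,S)$. This proves necessity. Sufficiency follows because $m$ determines $p$ by M\"obius inversion. \qed

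\subsection{Proof of Theorem \ref{thm:general}}

\subsubsection{Necessity}

For $x\in S\sm r$, full support implies that $p_r(x,S)>0$ exactly when $\nu(x\succ r)>0$. This gives Axiom~\ref{ax:cu}, part (i), and $\nu\in\Delta(\mathcal R_P)$. The orders that justify a switch $(A,S,r)$ have mass $1-q(r,A\cup r)$. Only these orders can lead to a choice in $A$, so their mass is positive. Each of them keeps $r$ with positive probability, which proves \eqref{eq:core}. Summing \eqref{eq:core} over a list shows that the expected number of justified switches exceeds $\sum_ip_{r_i}(A_i,S_i)$. Axiom~\ref{ax:sncc} follows.

\subsubsection{Sufficiency}

By Axiom~\ref{ax:cu}, $\mathcal R_P$ is nonempty and at least one switch exists. Index the switches by $i$, write $p_i$ for their probabilities, and let $J_i(\succ)$ indicate that $\succ$ justifies switch $i$. The minimax theorem gives
\[
\max_{\nu\in\Delta(\mathcal R_P)}\min_i\big(\mathbb E_\nu J_i-p_i\big)=\min_\lambda\Big(\max_{\succ\in\mathcal R_P}\sum_i\lambda_iJ_i(\succ)-\sum_i\lambda_ip_i\Big),
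\]
where $\lambda$ ranges over probability vectors. The set of $\lambda$ at which a given order attains the inner maximum is a rational polytope, and the objective is linear on it. Hence the minimum is attained at a rational $\lambda$. After clearing denominators, Axiom~\ref{ax:sncc} shows that it is positive. Thus some $\nu\in\Delta(\mathcal R_P)$ satisfies \eqref{eq:core}.

Take any such $\nu$, and fix $(S,r)$. Let $\bar p$ be the choice distribution generated by $\nu$ and uniform attention. It has the same support as $p_r(\cdot,S)$. Indeed, for $x\ne r$, $p_r(x,S)=0$ implies $rPx$ and so $\nu(x\succ r)=0$, while $p_r(x,S)>0$ implies $\nu(x\succ r)>0$ by \eqref{eq:core}. Also $p_r(r,S)>0$, since otherwise \eqref{eq:core} fails for $A=S\sm r$. For small $\varepsilon>0$, therefore,
\[
\tilde p=\frac{p_r(\cdot,S)-\varepsilon\bar p}{1-\varepsilon}
\]
is a probability distribution with $\tilde p(A)\le1-q(r,A\cup r)$ for all $A\subseteq S\sm r$.

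Call $x$ admissible for $\succ$ if $x=r$ or $x\succ r$. For every $A\subseteq S$, $\tilde p(A)$ is at most the mass of orders for which some member of $A$ is admissible. By the weighted form of Hall's theorem, $\nu$ and $\tilde p$ have a coupling supported on admissible pairs. Let type $\succ$ use uniform attention with probability $\varepsilon$. Otherwise, let it draw $x$ from the coupling conditional on $\succ$ and consider $\{r,x\}$. This rule has full support and generates $p_r(\cdot,S)$, which proves sufficiency and (ii).

Without full support, necessity holds with weak inequalities. Sufficiency follows from the same minimax and coupling arguments, with $\mathcal R$ in place of $\mathcal R_P$ and $\varepsilon=0$.

\subsubsection{Openness}

The first claim of (iii) holds because \eqref{eq:core} is a finite set of strict inequalities. Now let $(\nu,\mu)$ have common attention, and let $\nu'\in\Delta(\mathcal R_P)$ be close to $\nu$. For each $x\ne r$ with $p_r(x,S)>0$, put
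\[
\mu'_r(\{r,x\},S)=\frac{p_r(x,S)-\sum_{|D|\ge3}\mu_r(D,S)q'(x,D)}{q'(x,\{r,x\})}.
\]
Keep the probabilities of all other nonsingleton sets, and assign the remainder to $\{r\}$. By continuity, $\mu'$ has full support, and $(\nu',\mu')$ generates $p$. The last claim holds because a linear function that is constant on a nonempty relatively open subset of a simplex is constant on the simplex. \qed

\subsection{Proof of Theorem \ref{thm:ira}}

Let $(\nu,\gamma)$ and $(\nu',\gamma')$ be IRA representations of $p$. Put
\[
c_{xy}=\frac{\gamma_x(y)}{\gamma'_x(y)},\qquad h(x,S)=\prod_{y\in S\sm x}c_{xy}.
\]
Proposition~\ref{prop:factor} gives $f'(r,x,S)=h(r,S)f(r,x,S)$, and summing over $x$ gives $w'(r,S)=h(r,S)w(r,S)$. Consequently,
\begin{equation}\label{eq:avg}
h(x,S\sm r)\,w(x,S\sm r)=h(x,S)\,w(x,S)+h(r,S)\,f(r,x,S).
\end{equation}
For a binary menu this reads
\begin{equation}\label{eq:pair}
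c_{xy}\,w(x,\{x,y\})+c_{yx}\,w(y,\{x,y\})=1.
\end{equation}
If $x\in Z\cap S$, then $w(x,S)\ge w(x,X)>0$, with equality when $S\supseteq Z$. Hence, for $x,y\in Z$, the numbers $c_{xy}-1$ and $c_{yx}-1$ either both vanish or have opposite signs. For $x,y\in Z$, write $x\sim y$ if $x=y$ or $c_{xy}=1$. When the menu $S$ is clear, we abbreviate $h_x=h(x,S)$ and $w_x=w(x,S)$.

\subsubsection{Classes of alternatives}

\begin{lemma}\label{lem:class}
If $x\sim y$, then $c_{xz}=c_{yz}$ for all $z\in Z\sm\{x,y\}$. Hence $\sim$ is an equivalence relation. For distinct $x,y\in S\subseteq Z$, the difference $h_x-h_y$ has the sign of $c_{xy}-1$, and $f(y,x,S)>0$ if $x\not\sim y$.
\end{lemma}

\begin{proof}
Let $x\sim y$ be distinct, and take $S=\{x,y,z\}$, so that $h_x=c_{xz}$ and $h_y=c_{yz}$. Suppose that $h_x\ne h_y$. Since $h(x,S\sm y)=h_x$, equation \eqref{eq:avg} gives $f(y,x,S)=0$. Likewise $f(x,y,S)=0$. Therefore
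\[
w(z,\{x,z\})\,w(z,\{y,z\})=(1-w_x)(1-w_y)=w_z+w_xw_y.
\]
The same identity holds for $w'$. Thus $h_z(w_z+w_xw_y)=h_zw_z+h_xh_yw_xw_y$, and $h_z=h_xh_y$. Removing $z$ in \eqref{eq:avg} gives $(h_x-1)w_x+(h_z-1)f(z,x,S)=0$, and similarly for $y$. So $h_z>1$ implies $h_x,h_y\le1$, and $h_z<1$ implies $h_x,h_y\ge1$. Both contradict $h_z=h_xh_y$. If $h_z=1$, then $h_x=h_y=1$, again a contradiction.

This proves the first claim. It follows that $\sim$ is transitive, and that $h_x=h_y$ on every $S\subseteq Z$ when $x\sim y$. For $x\not\sim y$, rewrite \eqref{eq:avg} as
\[
w(x,S\sm y)\,h(x,S\sm y)\,(c_{xy}-1)=f(y,x,S)(h_x-h_y).
\]
The left side is nonzero, and the remaining claims follow.
\end{proof}

If there is only one class, then $w'(\cdot,X)=w(\cdot,X)$, so $q'=q$ by \eqref{eq:rec}. The next lemma therefore proves part (i).

\begin{lemma}\label{lem:tier}
If there are at least two classes, then $Z$ is a bottom tier.
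\end{lemma}

\begin{proof}
Let $y\notin Z$ and $z\in Z$. Adding $y$ to the menu $Z$ changes neither $w(z,\cdot)$ nor $w'(z,\cdot)$, so $c_{zy}=1$. By \eqref{eq:pair}, $c_{yz}=1$ whenever $w(y,\{y,z\})>0$.

Suppose that $w(y,\{x,y\})>0$ for some $x\in Z$. Choose $r\in Z$ with $r\not\sim x$, and let $S=\{r,x,y\}$. Then $h_r=c_{rx}\ne1$ and $h_x=c_{xr}\ne1$. If $w_y=0$, then \eqref{eq:avg} for $y$ with $r$ removed gives $h_r=c_{yx}=1$. If $w_y>0$, then $h_y=1$ and $f(y,z,S)>0$ for some $z\in\{r,x\}$. In that case \eqref{eq:avg} for $z$ with $y$ removed gives $h_z=h_y=1$. Both cases are contradictions.
\end{proof}

We record one more identity. Let $R\subseteq S\subseteq Z$, where $R$ lies in one class, and let $r\in R$ and $x\in S\sm R$. Removing a member of $R$ does not change $h$ at the remaining members. Applying \eqref{eq:avg} repeatedly, we obtain
\begin{equation}\label{eq:block}
w(x,S)\big[h(x,S)-h(r,S)\big]=w(x,S\sm R)\big[h(x,S\sm R)-h(r,S)\big].
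\end{equation}

\subsubsection{There are at most two classes when $|Z|\ge4$}

Fix $S\subseteq Z$. For distinct $i,j,x\in S$, define
\[
d_{ij}=\frac{w(j,S\sm i)}{w(j,S)},\qquad a^x_{ij}=1-\frac{d_{ij}}{d_{ix}},
\]
and define $d'$ and $a'$ from $w'$ in the same way. Since $d_{ij}-1=f(i,j,S)/w_j$,
\begin{equation}\label{eq:d}
d'_{ij}=\frac{d_{ij}}{c_{ji}},\qquad d'_{ij}-1=\frac{h_i}{h_j}(d_{ij}-1).
\end{equation}
Call an expression \emph{invariant} if it has the same value under $w$ and $w'$.

\begin{lemma}\label{lem:inv}
Let $i,j,x\in S$ be distinct, with $i\not\sim j$. Then $D_{ij}=1-(d_{ij}-1)(d_{ji}-1)$ is positive, and
\begin{equation}\label{eq:two}
D_{ij}\frac{w(x,S\sm\{i,j\})}{w(x,S)}=d_{ji}d_{ix}+d_{ij}d_{jx}-d_{ij}d_{ji}=d_{ix}d_{jx}\big(1-a^x_{ij}a^x_{ji}\big).
\end{equation}
Moreover, $a^x_{ij}a^x_{ji}$ is invariant and less than one.
\end{lemma}

\begin{proof}
We have $D_{ij}=1-f(i,j,S)f(j,i,S)/(w_iw_j)$, where $f(i,j,S)\le w_i$ and $f(j,i,S)\le w_j$. The alternative $x$ is inequivalent to at least one of $i$ and $j$, so one of these inequalities is strict by Lemma~\ref{lem:class}. Hence $D_{ij}>0$.

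Put $\omega=w(x,S\sm\{i,j\})/w_x$. Equation \eqref{eq:avg} gives $h(j,S\sm i)=h_i+(h_j-h_i)/d_{ij}$. Removing first $i$ and then $j$,
\[
\frac{w'(x,S\sm\{i,j\})-w'(x,S)}{w_x}=h_i(\omega-1)+(h_j-h_i)\frac{\omega-d_{ix}}{d_{ij}}.
\]
The left side is symmetric in $i$ and $j$, and $h_i\ne h_j$. Therefore
\[
\omega-1=\frac{\omega-d_{ix}}{d_{ij}}+\frac{\omega-d_{jx}}{d_{ji}},
\]
which rearranges to \eqref{eq:two}. Finally, $D_{ij}$ is invariant by \eqref{eq:d}, and $\omega/(d_{ix}d_{jx})$ is invariant because $h(x,\cdot)$ is a product. Their product is $1-a^x_{ij}a^x_{ji}$, which is thus invariant and positive.
\end{proof}

\begin{lemma}\label{lem:flip}
If $i,j,x\in S$ lie in three different classes, then $a^x_{ij}$ has the sign of $h_x-h_j$, and $a'^{\,x}_{ij}$ has the opposite sign. In particular, neither is zero.
\end{lemma}

\begin{proof}
Label the three alternatives so that $h_1>h_2>h_3$. Put $t_1=d_{12}/d_{13}$, $t_2=d_{23}/d_{21}$, and $t_3=d_{31}/d_{32}$. By Lemma~\ref{lem:inv}, the products
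\[
(1-t_1)(1-1/t_2),\qquad(1-t_2)(1-1/t_3),\qquad(1-t_3)(1-1/t_1)
\]
are invariant. All six $d$'s exceed one by Lemma~\ref{lem:class}. Since the $h$'s are distinct, \eqref{eq:d} rules out $t_l=t'_l=1$ for each $l$.

If $t_1=1$, then $t'_1\ne1$, and the first and third products force $t'_2=t'_3=1$. Then $t_2,t_3\ne1$, which contradicts invariance of the second product. By symmetry, no $t_l$ or $t'_l$ equals one. The signs of the products now show that either every $t'_l$ lies on the same side of one as $t_l$, or none does.

Suppose that every $t'_l$ does. Moving $t$ away from one increases both $|1-t|$ and $|1-1/t|$. Hence any two of the three ratios must either both stay fixed, or move with one approaching and the other receding from one. With three ratios, all must stay fixed. But $t'_2/t_2=c_{12}/c_{32}>1$ by Lemma~\ref{lem:class}.

Thus every ratio crosses one, so $a^x_{ij}$ changes sign. By \eqref{eq:d},
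\[
\frac{d'_{ij}-1}{d'_{ix}-1}=\frac{h_x}{h_j}\cdot\frac{d_{ij}-1}{d_{ix}-1},
\]
and so $d_{ij}/d_{ix}$ crosses from below exactly when $h_x>h_j$.
\end{proof}

\begin{lemma}\label{lem:four}
There are at most three classes.
\end{lemma}

\begin{proof}
Otherwise, let $S=\{i,j,k,x\}$ meet four classes, with $h_x$ largest. Drop the superscript $x$. By Lemma~\ref{lem:flip}, all six $a$'s with subscripts in $\{i,j,k\}$ are positive, and the corresponding $a'$'s are negative.

Use bars for quantities computed on $S\sm k$. Apply \eqref{eq:two} to the removal of $\{i,k\}$, first for $x$ and then for $j$. Substituting $d_{yz}=d_{yx}(1-a_{yz})$ gives
\begin{align*}
\bar d_{ix}&=\frac{d_{ix}}{D_{ik}}(1-a_{ik}a_{ki}),\\
\bar d_{ij}&=\frac{d_{ix}}{D_{ik}}\cdot\frac{(1-a_{ki})(a_{ik}-a_{ij})+(1-a_{ik})(1-a_{kj})}{1-a_{kj}}.
\end{align*}
Hence
\[
\bar a_{ij}=\frac{(1-a_{ki})(a_{ij}-a_{ik}a_{kj})}{(1-a_{kj})(1-a_{ik}a_{ki})}.
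\]
Multiplying by the same formula with $i$ and $j$ exchanged,
\[
\bar a_{ij}\bar a_{ji}(1-a_{ik}a_{ki})(1-a_{jk}a_{kj})=a_{ij}a_{ji}+(a_{ik}a_{ki})(a_{jk}a_{kj})-C,
\]
where $C=a_{ij}a_{jk}a_{ki}+a_{ji}a_{ik}a_{kj}$. This identity also holds for $w'$, and every term other than $C$ is invariant by Lemma~\ref{lem:inv}. So $C$ is invariant. But $C$ is positive under $w$ and negative under $w'$.
\end{proof}

\begin{lemma}\label{lem:three}
If there are three classes, then $|Z|=3$.
\end{lemma}

\begin{proof}
Let $1,2,3$ lie in different classes, and let $R$ be a nonempty subset of the class of $3$. Put
\[
A=c_{12},\quad B=c_{21},\quad u=c_{31},\quad v=c_{32},\quad b_i=\prod_{r\in R}c_{ir}\quad(i=1,2),
\]
and let $\beta_1=w(1,\{1,2\})(A-uv)$ and $\beta_2=w(2,\{1,2\})(B-uv)$. Only $b_1$ and $b_2$ depend on $R$. By \eqref{eq:pair}, $w(1,\{1,2\})=(1-B)/(A-B)$ and $\beta_1+\beta_2=1-uv$.

On $S=\{1,2\}\cup R$, the three distinct values of $h$ are $Ab_1$, $Bb_2$, and $uv$. Three applications of \eqref{eq:block} give
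\begin{gather*}
w(1,S)(Ab_1-uv)=\beta_1,\qquad w(1,S)(Ab_1-Bb_2)=w(1,S\sm2)(b_1-Bb_2),\\
w(1,S\sm2)(b_1-u)=1-u.
\end{gather*}
Eliminating $w$, and repeating the argument for alternative $2$, we obtain
\begin{equation}\label{eq:conics}
\begin{aligned}
\beta_1(b_1-u)(Ab_1-Bb_2)&=(1-u)(b_1-Bb_2)(Ab_1-uv),\\
\beta_2(b_2-v)(Bb_2-Ab_1)&=(1-v)(b_2-Ab_1)(Bb_2-uv).
\end{aligned}
\end{equation}
For any positive solution, put $\tau=b_2/b_1$. The equations become $b_1K_1=uM_1$ and $\tau b_1K_2=vM_2$, where
\begin{align*}
K_1&=\beta_1(A-B\tau)-(1-u)A(1-B\tau),\\
M_1&=\beta_1(A-B\tau)-(1-u)v(1-B\tau),\\
K_2&=\beta_2(B\tau-A)-(1-v)B(\tau-A),\\
M_2&=\beta_2(B\tau-A)-(1-v)u(\tau-A).
\end{align*}
So $\tau$ is a root of $F(\tau)=u\tau M_1K_2-vM_2K_1$. This polynomial has degree at most three and does not depend on $R$. Its cubic coefficient is $uB^2(\beta_2-1+v)^2$, and its constant term is $-vA^2(\beta_1-1+u)^2$. The two expressions in parentheses add up to $-(1-u)(1-v)\ne0$, so $F$ is not the zero polynomial.

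The pairs $(b_1,b_2)=(1,1)$ and $(uv/A,uv/B)$ solve \eqref{eq:conics}. Hence $1$ and $A/B\ne1$ are roots of $F$, and there is at most one other root. Let $\tau_R$ be the root arising from $R$. It differs from $A/B$ because $h_1\ne h_2$. If $R=\{r\}$, it also differs from $1$, since $c_{1r}=c_{2r}$ would make $d_{r1}/d_{r2}$ invariant, contrary to Lemma~\ref{lem:flip}.

If the class of $3$ contained distinct $r$ and $s$, then $\tau_{\{r\}}$ and $\tau_{\{s\}}$ would both equal the third root $\tau_*>0$. Then $\tau_{\{r,s\}}=\tau_*^2$ would differ from $1$, $A/B$, and $\tau_*$, giving a fourth root. The class of $3$ was arbitrary, so every class is a singleton.
\end{proof}

\subsubsection{Alternating pairs}

We prove part (iii). If $|Z|\ne3$ and $q\ne q'$, there are exactly two classes by Lemmas~\ref{lem:four} and~\ref{lem:three}. Name them so that $c_{xy}<1$ for $x\in L$ and $y\in H$. For such $x$ and $y$, put $\alpha_y=c_{xy}$ and $\alpha_x=1/c_{yx}$. These numbers are well defined by Lemma~\ref{lem:class}.

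On a menu $S\subseteq Z$, the function $h$ equals $\eta$ on $S\cap L$ and $1/\ell$ on $S\cap H$. Equation \eqref{eq:block} with $R=S\cap H$, and then with $R=S\cap L$, gives \eqref{eq:alt}. The functions $w$ and $w'$ agree within each class, and $Z$ is a bottom tier by Lemma~\ref{lem:tier}. For $S\subseteq X\sm Z$ and $r\in Z$, equation \eqref{eq:rec} gives $w(x,S)=k_r(x,S\cup r)=w'(x,S)$. So the pair is alternating.

Conversely, take an alternating pair. For $x\in L$ and $y\in H$, set $c_{xy}=\alpha_y$ and $c_{yx}=1/\alpha_x$. Set all other $c$'s to one, and define $h$ as before. Then $w'=hw$. We check that $f'(r,x,S)=h(r,S)f(r,x,S)$.
\begin{itemize}
\item If $r$ or $x$ lies outside $L\cup H$, then $f=f'=0$ unless $S\sm r$ is disjoint from $L\cup H$. In the latter case $h(r,S)=1$ and $f=f'$.
\item If $r$ and $x$ both lie in $L$ or both in $H$, then $h(x,S\sm r)=h(x,S)=h(r,S)$.
\item If $x\in L$ and $r\in H$, then $h(r,S)=1/\ell$. By \eqref{eq:alt},
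\[
w'(x,T)-w(x,T)/\ell=-w(x,S\cap L)(1-\ell)/\ell
\]
for both $T=S$ and $T=S\sm r$. Subtracting gives the claim. The case $x\in H$, $r\in L$ is symmetric.
\end{itemize}
Choose $\gamma$ small enough that $\gamma'_x(y)=\gamma_x(y)/c_{xy}<1$. By Proposition~\ref{prop:factor}, $(\nu,\gamma)$ and $(\nu',\gamma')$ generate the same data.

\subsubsection{Counting representations}

We prove part (ii). If $|Z|=1$, or if $|Z|=2$ and $Z$ is not a bottom tier, we have already shown that $|\mathcal Q|=1$. If $Z=\{x,y\}$ is a bottom tier, keep the distribution of rankings of $X\sm Z$ and vary $w(x,\{x,y\})$ slightly. Adjust $\gamma_x(y)$ and $\gamma_y(x)$ to preserve $\gamma_x(y)w(x,\{x,y\})$ and $\gamma_y(x)w(y,\{x,y\})$. This preserves $m$, so $\mathcal Q$ is a continuum.

Now let $|Z|\ge3$. Suppose first that some pair $w,w'$ has three classes, so that $|Z|=3$. On the menu $Z$, all $a^x_{ij}$ and $a'^{\,x}_{ij}$ are nonzero by Lemma~\ref{lem:flip}. In a pair with two classes $\{j,x\}$ and $\{i\}$, by contrast, \eqref{eq:block} gives $d_{ij}=d_{ix}$, and so $a^x_{ij}=0$. A third solution $w''$ would therefore have three classes relative to both $w$ and $w'$. By Lemma~\ref{lem:flip}, the three values of $a^x_{ij}$ would have pairwise opposite signs, which is impossible. So $|\mathcal Q|=2$.

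Otherwise, every pair of distinct solutions has two classes. Fix one solution $w$. Each other solution $w'$ gives a partition $(L',H')$ of $Z$. We claim that the unordered partition determines $w'$. Choose distinct $x,y$ in one class and any $z$ in the other. Put $O_R=1/w(z,R\cup z)-1$. By \eqref{eq:alt},
\[
O_{\{x,y\}}-O_{\{x\}}-O_{\{y\}}=(1-c_{xz})\,O_{\{x\}}O_{\{y\}},
\]
whichever class is $L'$. This determines $c_{xz}$. Lemma~\ref{lem:class} and \eqref{eq:pair} then determine every $c$ on $Z$, and \eqref{eq:rec} determines $w'$.

Next let $w'$ and $w''$ be two other solutions, with ratios $c'$ and $c''$ relative to $w$. Suppose that $x\in L'\sm L''$ and $y\in L''\sm L'$. The unordered partitions differ, so some $z\in Z$ belongs to both $L'$ and $L''$ or to neither. In either case,
\[
c''_{zx}/c'_{zx}<1<c''_{zy}/c'_{zy}.
\]
These are the ratios of $w''$ relative to $w'$. But in a pair with two classes, the ratios with first index $z$ are all at most one or all at least one. Hence the sets $L'$ form a chain of distinct nonempty proper subsets of $Z$. There are at most $|Z|-1$ of them, and $|\mathcal Q|\le|Z|$.

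For sharpness, take Example~\ref{ex:circle} and place $n-t$ further alternatives on top in a fixed order. The $t$ distributions have different $w(\cdot,X)$. For $j\ge2$, the pair $(\nu_1,\nu_j)$ is alternating with $L=\{1,\dots,j-1\}$, $H=\{j,\dots,t\}$, and $\alpha\equiv1/2$. So all $t$ distributions explain the data generated by $\nu_1$ and $\gamma\equiv1/4$.

\subsubsection{Generic uniqueness}

We prove part (iv). First let $n=3$, and let $\nu$ have full support. A second solution with two classes requires $d_{ij}=d_{ix}$ for some distinct $i,j,x$. This is a nontrivial polynomial restriction on $\nu$.

For a second solution with three classes, label the alternatives so that $h_1>h_2>h_3$, and use the proof of Lemma~\ref{lem:three} with $R=\{3\}$. The number $\tau$ is algebraic over $\mathbb Q(A,B,u,v)$. The first equation in \eqref{eq:conics} reads
\[
\beta_1(A-B\tau)(b_1-u)=(1-u)(1-B\tau)(Ab_1-uv).
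\]
This linear equation in $b_1$ is not an identity, because $\beta_1(A-B\tau)\ne0$ and $A>1>v$. So $b_1$ and $b_2$ are algebraic over the same field. By \eqref{eq:pair} and \eqref{eq:block}, so is $w$, and hence so is $\nu$, whose values are the numbers $f(r,x,X)$. The five free coordinates of $\nu$ are therefore algebraically dependent over $\mathbb Q$. Such points lie in a countable union of hypersurfaces, which is a null set.

For $n>3$, two IRA representations restrict to IRA representations on each triple. For almost every $\nu$, all marginals on triples have full support and avoid the null sets just found. Then every $c_{xy}$ equals one, so $\gamma'=\gamma$ and $q'=q$. \qed

\subsection{Proof of Theorem \ref{thm:lra}}

Write $q_S\in\mathbb R^X$ for $q(\cdot,S)$, and $e_r$ for the unit vector at $r$. Define
\[
N_r(S)=\sum_{r\in D\subseteq S}\pi_r(D)q_D,\qquad B_r(S)=N_r(S)-\pi_r(S)q_S,
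\]
and let $\Pi_r(S)$ be the sum of the coordinates of $N_r(S)$. Then $p_r(\cdot,S)=N_r(S)/\Pi_r(S)$.

This defines a rational map $\Phi$ from $\theta=(q,\pi)$ to $p$. We let $\theta$ range over the affine space in which each $q_S$ is supported on $S$ and sums to one, and $\pi_r(\{r\})=1$. A property is \emph{generic} if it holds outside a proper algebraic subset. Falmagne's inequalities are strict at the uniform $\nu$, so the image of the linear map $\nu\mapsto q$ has nonempty interior. A generic property therefore holds for almost every $(\nu,\pi)$.

The following vectors are generically linearly independent, as one sees by setting all nonsingleton weights to zero:
\begin{itemize}
\item $q_S$ and $B_r(S)$, for $|S|\ge2$;
\item $q_S$, $B_r(S)$, and $B_s(S)$, for $|S|\ge3$ and distinct $r,s\in S$;
\item $q_T$, $q_X$, and $N_r(X)$, for $n=4$ and a triple $T\ni r$.
\end{itemize}
By the first of these facts and induction on $|S|$, the data and $q$ determine $\pi$.

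For $n=2$, $\Phi$ maps $3$ parameters to $2$ free probabilities. For $n=3$, it maps $14$ to $12$. By the constant rank theorem, the fiber through a generic $\theta$ then contains a curve through $\theta$, and $q$ must vary along it. This proves the claim for $n\le3$.

Now let $X=\{1,2,3,4\}$. We write sets without braces, so that $234$ means $\{2,3,4\}$, and we use dots for directional derivatives.

\begin{lemma}\label{lem:rank}
Let $T$ be a triple and $r\in T$. At a generic $\theta$, any direction that leaves the data stationary in all problems other than $(T,r)$ and $(X,r)$ changes only $\pi_r(T)$ and $\pi_r(X)$.
\end{lemma}

\begin{proof}
By symmetry, take $T=234$ and $r=4$. The two exempt weights enter only the two exempt problems. So the claim is that a matrix of rational functions has full column rank, and it suffices to verify this at one point. Set $\pi_s(sx)=0$ for $x<s$, set $\pi_2(X)=0$, and set all other weights to one. Let every $q_S$ be uniform, except that $q_{123}=(\frac13,\frac13+\varepsilon,\frac13-\varepsilon,0)$ for a small $\varepsilon>0$. Linear independence need only be checked at $\varepsilon=0$.

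Stationarity of $(S,s)$ means that $\dot N_s(S)=\lambda_s(S)N_s(S)$ for a scalar $\lambda_s(S)$.

\emph{Pairs.} For $x<s$, stationarity gives $\dot\pi_s(sx)=0$ and $\dot N_s(sx)=0$. For $s<x$, if $\lambda_s(sx)=0$, then $\dot\pi_s(sx)=0$ and $\dot q_{sx}=0$.

\emph{Triples.} Let $U=\{i<j<k\}$. We have $B_k(U)=e_k$ and $\dot B_k(U)=0$. Also $B_j(U)=N_j(jk)$ and $\dot B_j(U)=\lambda_j(jk)B_j(U)$. Stationarity of $(U,j)$ and of $(U,k)$ gives, respectively,
\begin{equation}\label{eq:lines}
\dot q_U\in\spn\{q_U,N_j(jk)\},\qquad\dot q_U\in\spn\{q_U,e_k\}.
\end{equation}
If $\dot q_U=0$, the same two conditions give, respectively,
\begin{equation}\label{eq:weights}
\dot\pi_j(U)=\lambda_j(jk),\qquad\dot\pi_k(U)=0.
\end{equation}
When $1\in U$, both conditions are available. The three vectors in \eqref{eq:lines} are independent and $\dot q_U$ sums to zero, so $\dot q_U=0$ for these triples.

\emph{Reference 1.} For $U=1xy$, stationarity gives
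\[
\lambda_1(1x)N_1(1x)+\lambda_1(1y)N_1(1y)\in\spn\{q_U,B_1(U)\}.
\]
Expand $q_U=\sigma_xN_1(1x)+\sigma_yN_1(1y)+\sigma_0B_1(U)$ in this basis of $\mathbb R^U$. Then $\lambda_1(1x)\sigma_y=\lambda_1(1y)\sigma_x$. For $U=124$ and $U=134$ we have $\sigma_x=\sigma_y=-1$, so the three numbers $\lambda_1(1x)$ are equal. For $U=123$ we have $\sigma_2-\sigma_3=4\varepsilon$, so they vanish. It follows that $\dot\pi_1(U)=0$ for each of these triples, that $\dot B_1(X)=0$, and that
\begin{equation}\label{eq:top}
\dot q_X\in\spn\{q_X,B_1(X)\}.
\end{equation}

\emph{Reference 2.} Here $N_2(X)=N_2(234)+q_{123}+q_{124}$. By \eqref{eq:weights},
\[
\dot N_2(X)=\lambda_2(234)N_2(234)+\lambda_2(23)q_{123}+\lambda_2(24)q_{124}+\dot\pi_2(X)q_X.
\]
The four vectors on the right are independent, since $N_2(234)\propto(0,14,5,5)$. Hence $\dot\pi_2(X)=0$, and the three $\lambda$'s have a common value $\lambda$. Since $N_2(234)=N_2(23)+N_2(24)-e_2+q_{234}$, stationarity now gives
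\[
\lambda e_2+(\dot\pi_2(234)-\lambda)q_{234}+\dot q_{234}=0.
\]
By the first part of \eqref{eq:lines}, $\dot q_{234}$ lies in the span of $q_{234}$ and $N_3(34)\propto(0,0,3,1)$. This span does not contain $e_2$. Thus $\lambda=0$, and then $\dot\pi_2(234)=0$ and $\dot q_{234}=0$.

\emph{Reference 3.} Here $B_3(X)=N_3(34)+q_{134}+q_{234}+q_{123}$. By \eqref{eq:weights}, $\dot B_3(X)=\lambda_3(34)(B_3(X)-q_{123})$. Stationarity of $(X,3)$ and \eqref{eq:top} imply
\[
\lambda_3(34)\,q_{123}\in\spn\{q_X,B_1(X),B_3(X)\}.
\]
At $\varepsilon=0$, these four vectors are proportional to $(1,1,1,0)$, $(1,1,1,1)$, $(3,1,1,1)$, and $(4,4,15,7)$, which are independent. So $\lambda_3(34)=0$. Now $\dot q_X\in\spn\{q_X,B_3(X)\}$, and \eqref{eq:top} gives $\dot q_X=0$. Finally $\dot\pi_1(X)=\dot\pi_3(X)=0$. Together with the facts on pairs and \eqref{eq:weights}, this accounts for every coordinate other than $\pi_4(234)$ and $\pi_4(X)$.
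\end{proof}

To pass from this local statement to global uniqueness, we use generic smoothness (Hartshorne, 1977, III.10.4--10.5). In characteristic zero, the derivative of a rational map at a generic point is onto the tangent space of the Zariski closure of its image. Let $\theta$ be generic, and let $\theta'$ be any representation with $\Phi(\theta')=\Phi(\theta)$. The derivative at $\theta'$ maps into the same tangent space, so
\[
\operatorname{im}d\Phi_{\theta'}\subseteq\operatorname{im}d\Phi_\theta.
\]
Fix a triple $T$ and $r\in T$. At $\theta'$, the derivative of $\Phi$ with respect to $\pi_r(T)$ vanishes outside $(T,r)$ and $(X,r)$. By Lemma~\ref{lem:rank}, it is a linear combination of the derivatives at $\theta$ with respect to $\pi_r(T)$ and $\pi_r(X)$. Writing $p_S=p_r(\cdot,S)$, there are thus scalars $a$ and $b$ with
\[
\frac{q'_T-p_T}{\Pi'_r(T)}=a\,\frac{q_T-p_T}{\Pi_r(T)},\qquad
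\frac{q'_T-p_X}{\Pi'_r(X)}=\frac{a(q_T-p_X)+b(q_X-p_X)}{\Pi_r(X)}.
\]
The first equation puts $q'_T$ in $\spn\{q_T,B_r(T)\}$. This holds for each $r\in T$, so $q'_T=q_T$ and $a=\Pi_r(T)/\Pi'_r(T)$. Since $q_T$, $q_X$, and $p_X$ are independent, the second equation gives $a=\Pi_r(X)/\Pi'_r(X)$. Hence $N'_r(T)=\kappa N_r(T)$, with the same $\kappa$ for all triples $T\ni r$.

For pairs, write $N'_r(rx)=\kappa_xN_r(rx)$. For $T=rxy$, we obtain
\[
(\kappa_x-\kappa)N_r(rx)+(\kappa_y-\kappa)N_r(ry)+(\kappa-1)e_r\in\spn\{q_T\}.
\]
Expand $q_T=\zeta_{T,x}N_r(rx)+\zeta_{T,y}N_r(ry)+\zeta_Te_r$. Generically $\zeta_T\ne0$, and so $\kappa_x-\kappa=(\kappa-1)\zeta_{T,x}/\zeta_T$. The last ratio is a nonconstant function of $q_T$. It therefore differs generically between the two triples that contain $r$ and $x$. This forces $\kappa=\kappa_x=1$, so $\theta'$ and $\theta$ agree on all pairs.

For any $n\ge4$, apply this argument to every four-element subset of $X$. It shows that $\theta'$ and a generic $\theta$ agree on all pairs. Suppose that they agree on the proper subsets of $S$, where $|S|\ge3$. Then $q'_S\in\spn\{q_S,B_r(S)\}$ for every $r\in S$. Hence $q'_S=q_S$, and then $\pi'_r(S)=\pi_r(S)$. Induction completes the proof. \qed

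\subsection{Proof of Theorem \ref{thm:cra}}

(i) In a representation, $g_r(S)=m_r(S)/w(r,S)$ by Proposition~\ref{prop:factor}. The second sum in the statement is therefore $\rho_r(S)$, and the first is nonnegative by Falmagne's theorem.

Conversely, let $w$ satisfy the conditions. Summing \eqref{eq:rec} over $x\in S\sm r$ shows that $\sum_xw(x,S)$ is unchanged when $r$ is removed, so it always equals one. Falmagne's theorem gives a distribution $\nu$ that generates $w$. Define $\rho_r(S)$ by the second sum. M\"obius inversion gives $g_r(S)=m_r(S)/w(r,S)$, and in particular $\sum_D\rho_r(D)=g_r(\{r\})=1$. By \eqref{eq:rec}, $g_r(S)f(r,x,S)=m_r(x,S)$. Proposition~\ref{prop:factor} now applies.

(ii) If the links connect $Z$, then \eqref{eq:balance} and $\sum_rw(r,X)=1$ determine $w(\cdot,X)$, and \eqref{eq:rec} determines $w$. If $Z=X$, then $w$ is positive, so $g$ and $\rho$ are determined. For full-support $\nu$, each $u_{rs}(x)$ is a rational function of $\nu$ alone. The proof of Proposition~\ref{prop:logit} below shows directly that, for $n\ge4$, all pairs are linked under logit preferences with distinct weights. Hence all pairs are linked for almost every $\nu$.

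(iii) If $|Z|=1$, then \eqref{eq:rec} determines $w$. For the converse, we use the following observation, valid for any $n$. Suppose that $\nu'$ satisfies
\begin{equation}\label{eq:perturb}
f'(r,x,S)=h(r,S)f(r,x,S)\quad\text{for all distinct }r,x\in S,
\end{equation}
for some numbers $h(r,S)$ close to one. Put $h(r,\{r\})=1$. By continuity, the M\"obius inverse of $g_r(\cdot)/h(r,\cdot)$ is a full-support distribution $\rho'_r$. By Proposition~\ref{prop:factor}, $(\nu',\rho')$ represents $p$.

If $n\le3$ and $|Z|\ge2$, form $\nu'$ by slightly changing the probabilities with which the members of $Z$ are last. Keep the distribution of orders conditional on the last alternative. Then \eqref{eq:perturb} holds on $X$ by construction. It holds on pairs because there is only one $x$ for each $r$. Since $w'\ne w$, $q$ is not identified. \qed

\subsection{Proof of Proposition \ref{prop:logit}}

Fix distinct $r$ and $s$, and let $R=X\sm\{r,s\}$. For $x\in R$, let $E_x$ be the probability that $r$ and $s$ occupy the two lowest ranks and $x$ is third from the bottom. Then $f(r,x,X\sm s)=f(r,x,X)+E_x$, and likewise with $r$ and $s$ exchanged. Substituting into the definition of $u_{rs}$,
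\[
w(r,X)u_{rs}(x)=A\,f(r,x,X)+B\,f(s,x,X)-(1-A-B)E_x,
\]
where $A=f(s,r,X)/w(r,X\sm s)$ and $B=f(r,s,X)/w(s,X\sm r)$ are positive. The density of the event that $x$ has the largest draw in $R$, with value $t$, is
\[
\varphi_x(t)=v_xe^{-v_xt}\prod_{y\in R\sm x}(1-e^{-v_yt}).
\]
Therefore
\begin{gather*}
w(r,X)u_{rs}(x)=\int_0^\infty\varphi_x(t)e^{-(v_r+v_s)t}\psi(t)\,dt,\\
\psi(t)=Ae^{v_st}+Be^{v_rt}-1.
\end{gather*}
Suppose that $x,y\in R$ have different weights and that both integrals vanish. The function $\psi$ is strictly increasing, so it changes sign at a single $t_0>0$. The ratio $\varphi_y/\varphi_x$ is proportional to $(e^{v_xt}-1)/(e^{v_yt}-1)$, which is strictly monotone. Let $c$ be the value of $\varphi_y/\varphi_x$ at $t_0$. Then $(\varphi_y-c\varphi_x)\psi$ has one strict sign away from $t_0$, yet its integral against $e^{-(v_r+v_s)t}$ is zero. This is a contradiction. Thus $r$ and $s$ are linked unless all weights in $R$ are equal.

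If two different pairs $\{r,s\}$ and $\{r,s'\}$ are both unlinked, then all weights in $X\sm r$ are equal, because $n\ge4$. So if no $n-1$ weights are equal, the unlinked pairs are disjoint. The links then connect $X$, and $q$ is identified.

Conversely, suppose that all weights in $X\sm z$ are equal. Let $\nu_0$ put $z$ last and rank the other alternatives uniformly, and let $\nu'=(1-\varepsilon)\nu+\varepsilon\nu_0$. If $z\in S\sm r$, then $f'(r,\cdot,S)=(1-\varepsilon)f(r,\cdot,S)$. Otherwise both functions are constant on $S\sm r$ by symmetry. Thus \eqref{eq:perturb} holds with $h\to1$ as $\varepsilon\to0$. For small $\varepsilon>0$, $\nu'$ belongs to a CRA representation of $p$, and $w'(z,X)>w(z,X)$. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Abaluck, J., and A. Adams-Prassl (2021). What do consumers consider before they choose? Identification from asymmetric demand responses. \emph{Quarterly Journal of Economics} 136.

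Aguiar, V. H. (2017). Random categorization and bounded rationality. \emph{Economics Letters} 159.

Aguiar, V. H., M. J. Boccardi, N. Kashaev, and J. Kim (2023). Random utility and limited consideration. \emph{Quantitative Economics} 14. arXiv:1812.09619.

Bansal, V. (2024). Random attention and unobserved reference alternatives. arXiv:2407.01528.

Barseghyan, L., M. Coughlin, F. Molinari, and J. C. Teitelbaum (2021). Heterogeneous choice sets and preferences. \emph{Econometrica} 89.

Blanchet, J., G. Gallego, and V. Goyal (2016). A Markov chain approximation to choice modeling. \emph{Operations Research} 64.

Brady, R. L., and J. Rehbeck (2016). Menu-dependent stochastic feasibility. \emph{Econometrica} 84.

Cattaneo, M. D., P. H. Y. Cheung, X. Ma, and Y. Masatlioglu (2021). Attention overload. arXiv:2110.10650.

Cheung, P. H. Y., and Y. Masatlioglu (2025). Frame-dependent random utility. arXiv:2502.00209.

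Chiantini, L., and G. Ottaviani (2012). On generic identifiability of 3-tensors of small rank. \emph{SIAM Journal on Matrix Analysis and Applications} 33.

Falmagne, J.-C. (1978). A representation theorem for finite random scale systems. \emph{Journal of Mathematical Psychology} 18.

Gibbard, P. (2021). Disentangling preferences and limited attention: Random-utility models with consideration sets. \emph{Journal of Mathematical Economics} 94.

Goldin, J., and D. Reck (2020). Revealed-preference analysis with framing effects. \emph{Journal of Political Economy} 128.

Hartshorne, R. (1977). \emph{Algebraic Geometry}. Springer.

Kashaev, N., and V. H. Aguiar (2022). A random attention and utility model. \emph{Journal of Economic Theory} 204. arXiv:2105.11268.

Kovach, M., and E. Suleymanov (2023). Reference dependence and random attention. \emph{Journal of Economic Behavior and Organization} 215. arXiv:2106.13350.

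Loewy, R. (1986). Principal minors and diagonal similarity of matrices. \emph{Linear Algebra and its Applications} 78.

Manzini, P., and M. Mariotti (2014). Stochastic choice and consideration sets. \emph{Econometrica} 82.

McFadden, D., and M. K. Richter (1990). Stochastic rationality and revealed stochastic preference. In \emph{Preferences, Uncertainty, and Optimality}. Westview Press.

Wang, K. (2026). Revealed default under choice overload. arXiv:2608.07298.
\endgroup

\end{document}
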